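# A short proof of the quantitative central limit theorem for small-noise slow–fast diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourguin and Spiliopoulos proved a Wasserstein rate of convergence for the Gaussian fluctuations of a fully coupled slow–fast diffusion with small noise. Their proof rests on long estimates of first and second Malliavin derivatives. We give a short proof, under weaker hypotheses, that uses a first-order linear ODE, Itô's formula and a time change. The required regularity of the Poisson equation and the averaging estimates are proved along the way. The argument also couples the fluctuation process to its limit at all times simultaneously.

## 1. Introduction

### 1.1 Setting

Let $W^1,W^2$ be independent Brownian motions on $[0,\infty)$. Consider the real-valued processes

$$
\begin{aligned}
dX_t&=c(X_t,Y_t)\,dt+\sqrt\varepsilon\,\sigma(X_t,Y_t)\,dW^1_t, & X_0&=x_0,\\
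dY_t&=\eta^{-1}f(X_t,Y_t)\,dt+\eta^{-1/2}\tau(X_t,Y_t)\,dW^2_t, & Y_0&=y_0.
\end{aligned}\tag{1}
$$

We assume the following.

- **(H1)** The functions $c,\sigma,f,\tau$ are locally Lipschitz. Their first and second derivatives in $x$ exist and are bounded on $\mathbb R^2$.
- **(H2)** The functions $c$ and $\sigma$ are bounded, $\tau$ is Lipschitz, and $\inf\tau^2>0$.
- **(H3)** There is $\kappa>0$ such that $\partial_yf\le-\kappa$.

Put $a=\tau^2/2$. Let $\mu_x$ be the invariant probability measure of the frozen generator $L_x=a(x,\cdot)\partial_y^2+f(x,\cdot)\partial_y$, and write $\bar g(x)=\int g(x,y)\,\mu_x(dy)$. The averaged motion and the fluctuation process are defined by

$$
\frac{d\bar X_t}{dt}=\bar c(\bar X_t),\quad \bar X_0=x_0,\qquad\qquad \theta_t=\frac{X_t-\bar X_t}{\sqrt\varepsilon}.
$$

Let $\Phi$ solve the Poisson equation $L_x\Phi=c-\bar c$, with $\partial_y\Phi(x,\cdot)$ bounded (see Lemma 1). For $\gamma\in(0,\infty]$ put

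$$
q=\sigma^2+\gamma^{-2}(\tau\,\partial_y\Phi)^2,\qquad b_t=\bar c\,'(\bar X_t).
$$

The limit process is the solution of

$$
d\Theta_t=b_t\Theta_t\,dt+\bar q(\bar X_t)^{1/2}\,d\widetilde W_t,\qquad \Theta_0=0,\tag{2}
$$

where $\widetilde W$ is a Brownian motion. Thus $\Theta_t$ has law $\mathcal N(0,\Sigma_t)$, with variance

$$
\Sigma_t=\int_0^t e^{2\int_s^t b_u\,du}\,\bar q(\bar X_s)\,ds .
$$

We write $d_W(U,Z)$ for the supremum of $|\mathbb Eh(U)-\mathbb Eh(Z)|$ over all 1-Lipschitz functions $h$.

### 1.2 Previous results

Spiliopoulos [S] proved that $\theta$ converges weakly to $\Theta$. Bourguin and Spiliopoulos [BS, Theorem 2.3] obtained a rate. Put

$$
\rho=\eta/\varepsilon,\qquad \delta=|\rho-\gamma^{-2}| .
$$

Their theorem states that, for $0<\zeta<1/2$ and small $\varepsilon,\eta$,

$$
\begin{aligned}
\sup_{0<t\le T}d_W\big(\theta_t,\mathcal N(0,\Sigma_t)\big)\le C\Big(&\eta^{1/4}+\varepsilon^{1/4}+\delta^{1/2}+\rho^{1/2}\eta^{1/2-\zeta}+\varepsilon^{1/2-\zeta}\\
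&+(\rho^{1/2}+\rho)\,\eta^{1/4}+(1+\rho)\,e^{-KT/(16\eta)}\Big).
\end{aligned}\tag{3}
$$

The absolute value in $\delta$ is implicit in [BS].

Their Assumption 2.1 implies (H1) and (H2). It also requires two $y$-derivatives of each coefficient, Hölder conditions on the derivatives of $f$ and $\tau$, and

$$
3|\partial_xf|+6|\partial_x\tau|^2+12|\partial_y\tau|^2+4\,\partial_yf\le-K<0.\tag{4}
$$

This implies (H3) with $\kappa=K/4$. Their Assumption 2.2 requires $\sqrt{\varepsilon/\eta}\to\gamma\in(0,\infty]$, together with a condition on the speed of this convergence.

The proof in [BS] is the only proof of (3) that I know of. It applies a second-order Poincaré inequality, which takes more than two dozen propositions and lemmas on Malliavin derivatives and auxiliary processes. It also imports Poisson-equation theory from [PV], an ergodic estimate from [GS] and moment bounds from [S].

Dhama [D] has since used the same method to obtain a uniform-in-time bound when $c$ is dissipative in $x$ and $\sigma,f,\tau$ do not depend on $x$. In related settings, Röckner and Xie [RX] obtain rates for smooth test functions when the slow noise is of order one. Kifer [K] obtains strong approximations when the fast motion is a given stationary mixing process.

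### 1.3 The result

**Theorem.** *Assume (H1)–(H3). Fix $T,\Lambda\in(0,\infty)$ and $\gamma\in(0,\infty]$. There is a constant $C$ with the following property. For all $0<\varepsilon\le1$ and $0<\eta\le\Lambda\varepsilon$, there is a process $\Theta$, defined on the same probability space as $\theta$ and having the law of (2), such that*

$$
\sup_{t\le T}d_W\big(\theta_t,\mathcal N(0,\Sigma_t)\big)\le\sup_{t\le T}\mathbb E|\theta_t-\Theta_t|\le C\big(\varepsilon^{1/4}+\delta^{1/2}\big).\tag{5}
$$

This contains the theorem of [BS]. Their assumptions imply (H1)–(H3) and make $\eta/\varepsilon$ bounded for small $\varepsilon$. Both terms of (5) occur in (3), whose other terms are nonnegative.

The main contribution is the proof. The order of the rate is that of [BS], but the statement is stronger in three ways.

1. Condition (4) is replaced by $\partial_yf\le-\kappa$, and no second $y$-derivatives of the coefficients are needed.
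2. Nothing is assumed about the speed at which $\eta/\varepsilon$ converges.
3. One coupling works for all $t\le T$.

### 1.4 Method and credit

Up to a small error, $\theta$ solves a linear equation driven by a martingale $M$. Write $M_t=B_{\langle M\rangle_t}$ for a Brownian motion $B$. For any deterministic $v\ge0$,

$$
\mathbb E|M_t-B_v|^2=\mathbb E|\langle M\rangle_t-v| .
$$

So the averaging estimate that identifies the limiting variance already gives the normal approximation. No variance appears in a denominator, so small times and degenerate $\bar q$ need no special treatment.

The martingale decomposition of $\theta$ is standard and appears in [S] and [BS]. Hairer and Pavliotis [HP] combined a Poisson equation, a time change, and a second Poisson equation for the bracket to obtain rates in periodic homogenization. We follow their scheme.

In the fully coupled setting one must also control how the two Poisson solutions depend on $x$. We do this by choosing a norm in which the Poisson equation is an invertible operator depending regularly on $x$. The regularity of the solution then follows from differentiating an inverse, and one lemma covers both equations. The pointwise bound behind this, Lemma 1, is the classical estimate for a one-dimensional Stein equation; compare [KT] and [B, Appendix B].

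We use only textbook stochastic calculus and functional analysis. Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are norms of random variables, and $\|\cdot\|_\infty$ is the supremum norm of a function. Constants $C$ may depend on the coefficients and on $x_0,y_0,T,\Lambda,\gamma$, but never on $\varepsilon$, $\eta$ or $t\in[0,T]$.

## 2. A cutoff and a moment bound

We may assume that the coefficients do not depend on $x$ when $|x|$ is large.

To see this, let $I=\{x:|x-x_0|\le T\|c\|_\infty+1\}$. Choose a smooth compactly supported function $\chi$ with $\chi(x)=x$ on $I$, and replace $x$ by $\chi(x)$ in all four coefficients. This preserves (H1)–(H3). It changes neither $\bar X$ nor (2) on $[0,T]$, because $\bar X$ stays in the interior of $I$.

By pathwise uniqueness, the new slow process $\widetilde X$ equals $X$ on $[0,T]$ unless $\sqrt\varepsilon\,\sup_{t\le T}|\int_0^t\sigma\,dW^1|\ge1$. This event has probability at most $C\varepsilon^2$, by the Markov and Burkholder–Davis–Gundy inequalities with fourth moments. Since $c$ and $\sigma$ are bounded, $\|X_t-\widetilde X_t\|_2\le C$. Cauchy–Schwarz then gives $\|X_t-\widetilde X_t\|_1\le C\varepsilon$. So the cutoff changes $\theta_t$ by at most $C\sqrt\varepsilon$ in $L^1$, which is absorbed in (5).

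From now on we work with the modified coefficients. Let $f_0,\tau_0,a_0$ be the functions of $y$ obtained by setting $x=0$, and put $w=1+|f_0|$. By the cutoff and (H1)–(H3), for all $x$ and $y$,

$$
|f-f_0|+|\tau-\tau_0|\le C,\qquad C^{-1}a_0\le a\le Ca_0,\qquad |\tau|\le C(1+|y|),\qquad 1+|y|\le Cw.\tag{6}
$$

Let $V(y)=\sqrt{1+y^2}$. Since $yf(x,y)\le C|y|-\kappa y^2$, there is $C_0>0$ such that

$$
L_xV=\frac{yf}{V}+\frac{a}{V^3}\le\kappa\,(C_0-V).
$$

Hence $e^{\kappa t/\eta}(V(Y_t)-C_0)$ is a local supermartingale. It is bounded below on $[0,T]$, so it is a supermartingale there, and

$$
\mathbb E|Y_t|\le C_0+V(y_0).\tag{7}
$$

(The same Lyapunov inequality, applied with larger and larger cutoffs, shows that (1) does not explode.)

## 3. The Poisson equation

The Poisson equation is a first-order ODE for $u=\partial_y\Phi$. We first solve it for fixed $x$. Let $C_b$ be the space of bounded continuous functions of $y$, with the supremum norm.

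**Lemma 1.** *Fix $x$ and drop it from the notation. For every $g\in C_b$ there is exactly one pair $(u,\lambda)$, with $u$ a bounded $C^1$ function and $\lambda\in\mathbb R$, such that*

$$
au'+fu+\lambda=g.\tag{8}
$$

*It satisfies $\lambda=\bar g$, $\ |fu|\le2\|g\|_\infty$ and $|au'|\le4\|g\|_\infty$.*

*Proof.* Put $p(y)=\exp\int_0^y f/a$ and $m=p/a$, so that $p'=fm$. Since $f'\le-\kappa$ and $a\le C(1+y^2)$, we have $p(\pm\infty)=0$. The function $f$ is decreasing and has a unique zero $y_*$. Therefore

$$
\begin{aligned}
|f(y)|\int_y^\infty m&\le\int_y^\infty|f|\,m=p(y) &&\text{for } y>y_*,\\
|f(y)|\int_{-\infty}^y m&\le\int_{-\infty}^y|f|\,m=p(y) &&\text{for } y<y_*.
\end{aligned}\tag{9}
$$

In particular $m$ is integrable. The frozen diffusion has scale density $1/p$ and speed density proportional to $m$. So it is positive recurrent, and $\mu_x(dy)=m(y)\,dy/\int m$.

Equation (8) is equivalent to $(pu)'=(g-\lambda)m$. If $u$ is bounded, then $pu$ vanishes at $\pm\infty$. This forces $\lambda=\bar g$ and

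$$
u(y)=\frac1{p(y)}\int_{-\infty}^y(g-\bar g)\,m=-\frac1{p(y)}\int_y^\infty(g-\bar g)\,m .
$$

Conversely, this pair solves (8). By (9) we have $|fu|\le2\|g\|_\infty$, and then (8) gives $|au'|\le4\|g\|_\infty$. Finally, $u$ is bounded, because it is continuous and $|f(y)|\to\infty$ as $|y|\to\infty$. ∎

For $g=c$, the $\mu_x$-centred primitive of $u$ solves $L_x\Phi=c-\bar c$ and grows at most linearly. It is therefore the function $\Phi$ of [BS]. There is no ambiguity: any solution with a different derivative has $\partial_y\Phi=u+k/p$ with $k\ne0$, and then $\tau\,\partial_y\Phi\notin L^2(\mu_x)$.

We now let $x$ vary. Call a map from $\mathbb R$ to a Banach space **regular** if it is bounded and differentiable, with a bounded Lipschitz derivative. Sums, products and bounded linear images of regular maps are regular.

Call a function $g(x,y)$ regular if $x\mapsto g(x,\cdot)\in C_b$ is regular. By Taylor's formula, this holds whenever $g$ is continuous and $g,\partial_xg,\partial_x^2g$ are bounded. So, by (H1), (H2) and (6), the functions

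$$
c,\qquad \sigma,\qquad \tau/\tau_0,\qquad f/w,\qquad \tau/w
$$

are regular. Lemma 1 suggests working in the Banach space

$$
\mathcal U=\big\{u\in C^1(\mathbb R):\ \|u\|_{\mathcal U}:=\|wu\|_\infty+\|a_0u'\|_\infty<\infty\big\}.
$$

**Lemma 2.** *Let $g(x,y)$ be regular, and let $\psi_g(x,\cdot)$ be the function $u$ given by Lemma 1 for $g(x,\cdot)$. Then the maps $x\mapsto\psi_g(x,\cdot)\in\mathcal U$ and $x\mapsto\bar g(x)$ are regular, and so is the function $\tau\psi_g$.*

*Proof.* Define $A_x:\mathcal U\times\mathbb R\to C_b$ by

$$
A_x(u,\lambda)=au'+fu+\lambda=\Big(\frac{\tau}{\tau_0}\Big)^2\,(a_0u')+\frac fw\,(wu)+\lambda .
$$

The last expression shows that $x\mapsto A_x$ is regular in operator norm. By Lemma 1 and (6), each $A_x$ is a bijection, so it has a bounded inverse.

Inversion is continuously differentiable on the open set of invertible operators. Hence $x\mapsto A_x^{-1}$ is continuous. It is constant for large $|x|$, so it is bounded. Its derivative is

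$$
-A_x^{-1}\,(\partial_xA_x)\,A_x^{-1}.
$$

This is bounded, so $A_x^{-1}$ is Lipschitz in $x$. The derivative is then a product of bounded Lipschitz maps, so it is Lipschitz too.

Thus $x\mapsto A_x^{-1}$ is regular. It follows that $(\psi_g,\bar g)=A_x^{-1}g(x,\cdot)$ and $\tau\psi_g=(\tau/w)(w\psi_g)$ are regular. ∎

Since $\partial_y\Phi=\psi_c$, the function $q=\sigma^2+\gamma^{-2}(\tau\psi_c)^2$ is regular. So Lemma 2 applies to $q$ as well as to $c$. In particular,

$$
\bar c,\ \bar c\,',\ \bar q\ \text{ are bounded and Lipschitz, and }\ \tau\psi_c,\ \tau\psi_q\ \text{ are bounded.}\tag{10}
$$

## 4. Averaging

In integrals over time, functions written without arguments are evaluated at $(X_s,Y_s)$.

**Lemma 3.** *If $g$ is regular, there is a constant $C_g$ such that, for $t\le T$,*

$$
\Big\|\int_0^t(g-\bar g)\,ds+\sqrt\eta\int_0^t\tau\psi_g\,dW^2_s\Big\|_2\le C_g\,\eta .
$$

*Proof.* We apply Itô's formula to a primitive of $\psi_g$, after a small average in $x$ that makes it $C^2$. For $h>0$ put

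$$
\psi^h(x,y)=\frac1h\int_x^{x+h}\psi_g(r,y)\,dr,\qquad F(x,y)=\int_0^y\psi^h(x,z)\,dz .
$$

By Lemma 2, $x\mapsto\psi^h(x,\cdot)$ is a $C^2$ map into $\mathcal U$. This map and its first two derivatives are bounded uniformly in $h$. Hence $F\in C^2(\mathbb R^2)$ and, by (6),

$$
|F|+|\partial_xF|+|\partial_x^2F|\le C\int_0^{|y|}\frac{dz}{1+z}\le C|y|^{1/2},\tag{11}
$$

with $C$ independent of $h$. Itô's formula, multiplied by $\eta$, reads

$$
\begin{aligned}
&\int_0^t(a\,\partial_y\psi^h+f\psi^h)\,ds+\sqrt\eta\int_0^t\tau\psi^h\,dW^2_s\\
&\quad=\eta\Big[F(X_t,Y_t)-F(x_0,y_0)-\int_0^t\Big(c\,\partial_xF+\frac\varepsilon2\sigma^2\partial_x^2F\Big)ds-\sqrt\varepsilon\int_0^t\sigma\,\partial_xF\,dW^1_s\Big].
\end{aligned}
$$

By (11), (7) and the Itô isometry, the expression in square brackets is bounded in $L^2$, uniformly in $h,\varepsilon,\eta$ and $t\le T$.

Now let $h\to0$. Then $\psi^h(x,\cdot)\to\psi_g(x,\cdot)$ in $\mathcal U$, uniformly in $x$. By (6) and (8), the two integrands on the left converge uniformly to $g-\bar g$ and $\tau\psi_g$. This proves the lemma. ∎

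## 5. Proof of the theorem

**Step 1: linearization.** Define

$$
M_t=\int_0^t\sigma\,dW^1_s-\sqrt\rho\int_0^t\tau\psi_c\,dW^2_s .
$$

The integrands are bounded and $\rho\le\Lambda$, so $\|M_t\|_2\le C$. Lemma 3 with $g=c$ gives

$$
X_t-\bar X_t=\int_0^t\big(\bar c(X_s)-\bar c(\bar X_s)\big)\,ds+\sqrt\varepsilon\,M_t+R_t,\qquad \|R_t\|_2\le C\eta\le C\varepsilon .\tag{12}
$$

Since $\bar c$ is Lipschitz, Grönwall's lemma yields

$$
\|X_t-\bar X_t\|_2\le C\sqrt\varepsilon .\tag{13}
$$

Since $\bar c\,'$ is Lipschitz,

$$
|\bar c(X_s)-\bar c(\bar X_s)-b_s(X_s-\bar X_s)|\le C|X_s-\bar X_s|^2 .
$$

By (13), the right side has expectation at most $C\varepsilon$. Dividing (12) by $\sqrt\varepsilon$, we obtain

$$
\theta_t=\int_0^tb_s\theta_s\,ds+M_t+r_t,\qquad \|r_t\|_1\le C\sqrt\varepsilon .\tag{14}
$$

**Step 2: the bracket is nearly deterministic.** Put $v_t=\int_0^t\bar q(\bar X_s)\,ds$. By the definition of $q$,

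$$
\langle M\rangle_t-v_t=(\rho-\gamma^{-2})\int_0^t(\tau\psi_c)^2\,ds+\int_0^t(q-\bar q)\,ds+\int_0^t\big(\bar q(X_s)-\bar q(\bar X_s)\big)\,ds .
$$

We bound the three terms in $L^2$ using (10). The first is at most $C\delta$. The second is at most $C\sqrt\eta$, by Lemma 3 with $g=q$ and the Itô isometry. The third is at most $C\sqrt\varepsilon$, by (13). Since $\eta\le\Lambda\varepsilon$,

$$
\mathbb E|\langle M\rangle_t-v_t|\le C(\delta+\sqrt\varepsilon).\tag{15}
$$

**Step 3: the coupling.** We use the Dambis–Dubins–Schwarz theorem [RY, Chapter V, Proposition 1.1 and Theorem 1.6]:

> Let $M$ be a continuous local martingale with $M_0=0$ and $\langle M\rangle_\infty=\infty$. Then there are a filtration $(\mathcal G_u)$ and a $(\mathcal G_u)$-Brownian motion $B$ such that $M_t=B_{\langle M\rangle_t}$ for all $t$, and each $\langle M\rangle_t$ is a $(\mathcal G_u)$-stopping time.

To apply it, continue our martingale after time $T$ by $M_t=M_T+W^1_t-W^1_T$. For $t\le T$, the Itô isometry for $B$ gives

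$$
\mathbb E|M_t-B_{v_t}|^2=\mathbb E\Big|\int_0^\infty\big(\mathbf 1_{\{u\le\langle M\rangle_t\}}-\mathbf 1_{\{u\le v_t\}}\big)\,dB_u\Big|^2=\mathbb E|\langle M\rangle_t-v_t| .\tag{16}
$$

Let $\Theta$ be the solution of

$$
\Theta_t=\int_0^tb_s\Theta_s\,ds+B_{v_t}.\tag{17}
$$

Because $v$ is deterministic, the process $(B_{v_t})$ has the same law as $\big(\int_0^t\bar q(\bar X_s)^{1/2}d\widetilde W_s\big)$. So $\Theta$ has the law of (2).

Subtract (17) from (14), and use (15) and (16). This gives

$$
\|\theta_t-\Theta_t\|_1\le C\int_0^t\|\theta_s-\Theta_s\|_1\,ds+C(\delta+\sqrt\varepsilon)^{1/2}+C\sqrt\varepsilon .
$$

Grönwall's lemma gives the second inequality in (5). The first holds because $|\mathbb Eh(\theta_t)-\mathbb Eh(\Theta_t)|\le\mathbb E|\theta_t-\Theta_t|$ for every 1-Lipschitz $h$. ∎

**Scope.** Like the theorem of [BS], this result concerns scalar $X$ and $Y$ on a finite time interval. Lemma 1 uses that $Y$ is scalar, and Step 3 uses that $X$ is scalar. We do not claim that the exponent $1/4$ is optimal for $d_W$.
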